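\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cl}{Claim}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\SF}{SF_0}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title{The critical window for sum-free subsets of random sets in Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an Abelian group of order $n$, and let $q$ be the least prime divisor of $n$ with $q\equiv2\pmod 3$. We determine, up to $o(1)$, the probability that every largest sum-free subset of a $p$-random subset of $G$ lies in a largest sum-free subset of $G$, provided that $q=o\big((n/\log n)^{1/7}\big)$. This gives the sharp threshold for groups of odd order, and the critical window for groups of either parity. We also show that the condition on $q$ is best possible, and that in groups of prime order $q$ the property fails whenever $\log n/n\ll p\ll1$.
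\end{abstract}

\maketitle

\section{Introduction}

The work of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch} shows that many extremal theorems survive, up to a small error in the density, when the ground set is replaced by a sparse random subset. It is harder to decide when the extremal structure survives exactly. For triangle-free graphs this question goes back to Babai, Simonovits and Spencer~\cite{BSS}. The threshold was found by DeMarco and Kahn~\cite{DK1}, and the sharp threshold by Hoshen, Samotij and Zhukovskii~\cite{HS,HSZ}. Here we study the corresponding question for sum-free sets.

A subset of an Abelian group $G$ is \emph{sum-free} if it contains no \emph{Schur triple}, that is, no solution of $x+y=z$. Let $\SF(G)$ be the family of largest sum-free subsets of $G$, and let $\mu(G)$ be their density. The group is of \emph{type I$(q)$} if $q$ is the least prime divisor of $n=|G|$ with $q\equiv2\pmod3$. It is of \emph{type II} if there is no such prime and $3\mid n$, and of \emph{type III} otherwise. The random set $G_p$ contains each element of $G$ independently with probability $p$. It is \emph{sum-free good} if each of its largest sum-free subsets equals $A\cap G_p$ for some $A\in\SF(G)$.

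Balogh, Morris and Samotij~\cite{BMS} proved that, for fixed $q$, the threshold for this property in groups of type I$(q)$ has order $\sqrt{\log n/n}$. For $\ZZ_{2h}$ they found a sharp threshold, at $\sqrt{\log h/(3h)}$. Bushaw, Collares Neto, Morris and Smith~\cite{BCMS} then located the sharp threshold in every group of even order, for the closely related property that some set $A\cap G_p$ is a largest sum-free subset. To our knowledge, no sharp threshold was known for groups of odd order, even for $\ZZ_5^r$, and the critical window was not known for any family of groups.

We solve both problems, and we allow $q$ to grow with $n$, subject to the condition
\begin{equation}\label{eq:range}
q^7\log n=o(n)\qquad\text{or}\qquad G\cong\ZZ_q^r\ \text{ for some } r\ge2 .
\end{equation}
All limits are taken along an arbitrary sequence of groups with $n\to\infty$.

\begin{thm}\label{thm:window}
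Let $G$ be an Abelian group of odd order $n$ and type I$(q)$ that satisfies~\eqref{eq:range}, and let $h=n/q$. Let $p\gg\log n/n$, and define $c_n$ by
\[
3p^2h=\log h+3\log\log h+c_n .
\]
Then
\[
\Pr\big(G_p\text{ is sum-free good}\big)\to
\begin{cases}
0&\text{if }c_n\to-\infty,\\
\exp\big(-e^{-c/2}/\sqrt3\big)&\text{if }c_n\to c,\\
1&\text{if }c_n\to\infty.
\end{cases}
\]
The same holds for $G=\ZZ_{2h}$, with $2\sqrt3$ in place of $\sqrt3$.
\end{thm}

In particular, these groups have a sharp threshold at $p_c=\sqrt{\log h/(3h)}$. Together with~\cite{BCMS}, this gives the sharp threshold for every fixed $q$.

Theorem~\ref{thm:window} follows from a formula that also covers every group of even order. For a sum-free set $A$ and $x\notin A\cup\{0\}$, let $e_x$ be the number of two-element sets $\{y,z\}\subseteq A$ with $x\in\{y+z,y-z,z-y\}$, and put
\[
\lambda_A=p\sum_{x\notin A\cup\{0\}}\big(1+p^2e_x\big)e^{-p^2e_x}.
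\]
The numbers $e_x$ are computed in Lemma~\ref{lem:edges}. Informally, $\lambda_A$ is the expected number of elements of $G_p\setminus A$ that can be added to $A\cap G_p$ at the cost of deleting at most one element.

\begin{thm}\label{thm:main}
Let $G$ be an Abelian group of order $n$ and type I$(q)$ that satisfies~\eqref{eq:range}. If $p\gg\log n/n$, then
\[
\Pr\big(G_p\text{ is sum-free good}\big)=\frac1{|\SF(G)|}\sum_{A\in\SF(G)}e^{-\lambda_A}+o(1).
\]
\end{thm}

One would like to remove condition~\eqref{eq:range}, but this is impossible: even replacing $o(n)$ by $O(n)$ makes the theorems false.

\begin{prop}\label{prop:optimal}
For every $K\ge1$ there is a sequence of Abelian groups of odd order $n$ and type I$(q)$, with $q^7\log n=O(n)$, such that for $p=Kp_c$ the set $G_p$ is with high probability not sum-free good.
\end{prop}

The condition $r\ge2$ is also needed. The next statement was proved in~\cite{BMS} for $p\ll(n\log n)^{-1/3}$.

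\begin{prop}\label{prop:prime}
Let $n\equiv2\pmod3$ be prime and let $G=\ZZ_n$. If $\log n/n\ll p\ll1$, then with high probability $G_p$ is not sum-free good.
\end{prop}

To handle growing $q$ we need a much smaller error term than the $o(pn)$ given by~\cite{CG,Sch}. The following estimate is a by-product.

\begin{thm}\label{thm:size}
There is an absolute constant $C$ such that, if $G$ is of type I or II and $p\ge C/\sqrt n$, then with high probability the largest sum-free subsets of $G_p$ have size
\[
\mu(G)pn+O\big(1/p+\sqrt{pn\log n}\big).
\]
\end{thm}

A construction in $\ZZ_n$ from~\cite{BMS} shows that the term $1/p$ cannot be omitted. We do not determine the threshold for groups of types II and III, nor for all groups of type I that violate~\eqref{eq:range}.

From~\cite{BMS} we take the plan of combining approximate stability with Janson's inequality for the graphs formed by the pairs counted by $e_x$. We avoid a union bound over $\SF(G)$ by a correlation argument modelled on that of DeMarco and Kahn~\cite{DK2} for maximum cuts. We complement it with an estimate in the opposite direction, based on the fact that the best member of $\SF(G)$ is unaffected by small changes to $G_p$. A similar principle for cuts is used in~\cite{HSZ}.

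Section~\ref{sec:prelim} collects our tools. Section~\ref{sec:structure} describes the approximate structure of the largest sum-free subsets of $G_p$ and proves Theorem~\ref{thm:size}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:typeI}, the two propositions in Section~\ref{sec:lower}, and Theorem~\ref{thm:window} in Section~\ref{sec:explicit}.

\section{Preliminaries and tools}\label{sec:prelim}

\subsection{Extremal results on Abelian groups}

A \emph{character} is a homomorphism $\theta\colon G\to\mathbb R/\ZZ$; there are $n$ of them. We write $\|t\|$ for the distance from $t$ to the nearest integer. For a non-zero character $\theta$ of order $m$, the set
\[
A_\theta=\theta^{-1}\big([1/3,2/3)\big)
\]
is sum-free. Its density is $\frac13$, $\frac13-\frac1{3m}$ or $\frac13+\frac1{3m}$, according as $m\equiv0$, $1$ or $2\pmod3$.

\begin{thm}[Diananda and Yap~\cite{DY}; Green and Ruzsa~{\cite[Lemma 5.6]{GR}}]\label{thm:DY}
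If $G$ is of type II, then $\mu(G)=1/3$. If $G$ is of type I$(q)$, then $\mu(G)=\frac13+\frac1{3q}$ and $\SF(G)$ consists of the sets $A_\theta$ with $\theta$ of order $q$. In the latter case, every sum-free set of density greater than $\mu(G)-1/(3q^2+3q)$ lies in a member of $\SF(G)$.
\end{thm}

We use the Fourier transform $\widehat S(\theta)=\frac1n\sum_{y\in S}e^{-2\pi i\theta(y)}$.

\begin{lemma}\label{lem:far}
If $G$ is of type I$(q)$ and $A,A'\in\SF(G)$ are distinct, then $|A\setminus A'|\ge n/80$.
\end{lemma}

\begin{proof}
If $q=2$, then $|A\setminus A'|=n/4$. Let $q=3k+2\ge5$, $A=A_\theta$ and $A'=A_{\theta'}$, so that $\theta\ne\pm\theta'$. Then
\[
|\widehat A(\theta)|=\frac{\sin(\pi(k+1)/q)}{q\sin(\pi/q)}\ge\frac{\sqrt3}{2\pi}>0.275 .
\]
On the other hand, $\widehat{A'}(\theta)=0$ unless $\theta=t\theta'$ with $2\le|t|\le q/2$, and in that case $|\widehat{A'}(\theta)|\le1/(q\sin(\pi|t|/q))\le1/4$. Hence $2|A\setminus A'|=|A\triangle A'|\ge n/40$.
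\end{proof}

\begin{lemma}\label{lem:two}
Let $n$ be odd, let $\theta$ have order $m$ divisible by $3$, and let $h=n/m$. A sum-free set that meets both $C_1=\theta^{-1}(1/3)$ and $C_2=\theta^{-1}(2/3)$ has at most $4h/5$ elements in $C_1\cup C_2$.
\end{lemma}

\begin{proof}
Let $U$ and $V$ be the two intersections, with $|U|\ge|V|>0$. We may assume that $|U|>h/3$. The set $U+U$ lies in the same coset of $\ker\theta$ as $V$ and is disjoint from $V$. Its stabilizer $H$ is therefore a proper subgroup of $\ker\theta$, so $|H|\le h/3<|U|$. Kneser's theorem gives $|U+U|\ge2|U+H|-|H|\ge3|U|/2$. Thus $|U|+|V|\le\min\{2|U|,\,h-|U|/2\}\le4h/5$.
\end{proof}

\subsection{Probabilistic tools}

From now on we write $X=G_p$. For a graph $\Gamma$, let $\nu(\Gamma)$ be its matching number and $\tau(\Gamma)\ge\nu(\Gamma)$ its vertex cover number. The first three tools below can be found in~\cite{AS}.

\emph{Chernoff's inequality} states that a binomial variable with mean $\kappa$ differs from $\kappa$ by at least $t$ with probability at most $2\exp(-t^2/(2\kappa+t))$. In particular, if $pn\gg\log n$, then with high probability
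\begin{equation}\label{eq:sizes}
\big||A_\theta\cap X|-p|A_\theta|\big|\le4\sqrt{pn\log n}\qquad\text{for every }\theta\ne0.
\end{equation}

Call a function of $X$ \emph{$A$-increasing} if it cannot decrease when an element of $A$ is added to $X$ or an element of $G\setminus A$ is removed from $X$. \emph{Harris's inequality} states that two $A$-increasing functions are non-negatively correlated.

Let $\Gamma$ be a graph on a subset of $G$ with maximum degree at most $d$, and let $\kappa=p^2e(\Gamma)$. It has at most $d\cdot e(\Gamma)$ pairs of intersecting edges, so \emph{Janson's inequality}, applied to $\Gamma-U$, gives
\begin{equation}\label{eq:janson}
\Pr\big(U\subseteq X\text{ and }X\setminus U\text{ spans no edge of }\Gamma\big)\le p^{|U|}\exp\big(-\kappa+pd\kappa+p^2d|U|\big)
\end{equation}
for every vertex set $U$. Taking $U$ to be the vertex set of a maximal matching, we obtain
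\begin{equation}\label{eq:nu}
\Pr\big(\nu(\Gamma[X])\le j\big)\le\exp\big(-\kappa+pd\kappa+2p^2dj\big)\sum_{i\le j}\frac{\kappa^i}{i!}.
\end{equation}
The last sum is at most $(ea/j)^j$ for every $a\ge\max\{\kappa,j\}$.

Finally, deleting a vertex lowers $\nu=\nu(\Gamma[X])$ by at most one, and at most $2\nu$ vertices have this effect. The inequality of McDiarmid and Reed~\cite{MR} for self-bounding functions therefore gives
\begin{equation}\label{eq:MR}
\Pr\big(\nu\le\Ex\nu-t\big)\le\exp\big(-t^2/(5\Ex\nu)\big)\qquad(0\le t\le\Ex\nu).
\end{equation}

\subsection{Transference}

The next lemma is a standard form of the transference principle; compare~\cite{CG,BMS,Sam}.

\begin{lemma}\label{lem:transfer}
For every $\eps\in(0,1)$ there are $C,c>0$ with the following property. Let $G$ be an Abelian group of order $n$, let $\V$ be a family of subsets of $G$, and let $p\ge C/\sqrt n$. With probability at least $1-|\V|e^{-cpn}$, for every sum-free $B\subseteq X$ there is a sum-free $B^*\subseteq G$ such that
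\[
|B\cap V|\le p|B^*\cap V|+\eps pn\qquad\text{for all }V\in\V.
\]
\end{lemma}

\begin{proof}
The hypergraph of Schur triples with distinct entries has $\Theta(n^2)$ edges, degrees $O(n)$ and codegrees at most $3$. So the container theorem~\cite[Theorem 2.2]{BMS2} (see also~\cite{ST}) gives, for each $\delta>0$, a constant $K$ with the following property. To every $F\subseteq G$ with $|F|\le K\sqrt n$ one can assign a set $f(F)$ with at most $\delta n^2$ Schur triples, so that every sum-free $B$ satisfies $F\subseteq B\subseteq F\cup f(F)$ for some such $F$. If $\delta$ is small, Green's removal lemma~\cite{Green} shows that $f(F)$ can be made sum-free by deleting at most $\eps n/3$ elements. Let $B^*$ be the resulting set.

By Chernoff's inequality, the probability that some $F\subseteq X$ and $V\in\V$ satisfy $|X\cap V\cap f(F)\setminus F|>p|V\cap f(F)|+\eps pn/3$ is at most
\[
|\V|\,e^{-\eps^2pn/30}\sum_{j\le K\sqrt n}\binom njp^j\le|\V|\,e^{-\eps^2pn/30}\Big(\frac{ep\sqrt n}K\Big)^{K\sqrt n}\le|\V|\,e^{-\eps^2pn/60},
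\]
provided that $C$ is large. Since also $|F|\le\eps pn/3$, the lemma follows.
\end{proof}

\subsection{Notation}

We put $\Lambda=1/p+\log n$ and $\psi(t)=(1+t)e^{-t}$, and note that $\psi$ is decreasing for $t\ge0$. We assume that $n$ is large and pass to subsequences freely. Error terms are uniform in the elements, characters and sets under discussion.

\section{The approximate structure}\label{sec:structure}

The aim of this section is the following theorem, whose constants do not depend on $q$.

\begin{thm}\label{thm:structure}
There is an absolute constant $C$ such that, if $G$ is of type I or II and $p\ge C/\sqrt n$, then with high probability every largest sum-free subset $B$ of $X$ satisfies one of the following:
\begin{itemize}
\item[$(i)$] $|B\setminus A_\theta|\le C\Lambda$ for some character $\theta\ne0$;
\item[$(ii)$] $|B|\le pn/3+4\sqrt{pn\log n}$, and some non-zero character has order $1$ modulo $3$.
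\end{itemize}
\end{thm}

Theorem~\ref{thm:size} follows at once from Theorem~\ref{thm:structure} and~\eqref{eq:sizes}.

We first need a stability theorem that is uniform in $q$. The choice of character and the use of a translate of $B$ in its proof go back to Green and Ruzsa~\cite{GR}. For groups of prime order a stronger result is proved in~\cite{DL}.

\begin{lemma}\label{lem:stability}
For every $\eps>0$ there is $\delta>0$ such that the following holds. If $G$ is of type I or II and $B\subseteq G$ is sum-free with $|B|\ge(\mu(G)-\delta)n$, then $|B\setminus A_\theta|\le\eps n$ for some $\theta\ne0$.
\end{lemma}

\begin{proof}
Let $\delta$ be small. If $G$ is of type I$(q)$ with $9q^2\le1/\delta$, then Theorem~\ref{thm:DY} applies. Otherwise $n$ is coprime to $10$, and $\alpha=|B|/n$ satisfies $1/3-\delta\le\alpha\le1/3+\sqrt\delta$.

As $B$ is sum-free, $\sum_\theta|\widehat B(\theta)|^2\widehat B(\theta)=0$. Since $\sum_{\theta\ne0}|\widehat B(\theta)|^2=\alpha-\alpha^2$, some $\theta\ne0$ satisfies
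\begin{equation}\label{eq:beta}
\beta:=-\frac1n\sum_{y\in B}\cos2\pi\theta(y)\ge\frac{\alpha^2}{1-\alpha}\ge\frac16-O(\delta).
\end{equation}
Let $m$ be the order of $\theta$. We claim that the set $B'=\{y\in B:\|\theta(y)\|\ge1/3-\delta\}$ satisfies $|B\setminus B'|\le\delta n$.

If $m=3$, let $\gamma=|B\cap\ker\theta|/n$. Then $\beta=(\alpha-3\gamma)/2$, so~\eqref{eq:beta} gives $\gamma\le\frac{\alpha(1-3\alpha)}{3(1-\alpha)}\le\delta$, as claimed.

Now let $m\ge7$. Put $l=\min_{y\in B}\|\theta(y)\|$, and choose $z\in B\cup(-B)$ with $\theta(z)=l$. The sets $B$ and $B+z$ are disjoint. A set $S$ of density $\sigma$ satisfies $|\widehat S(\theta)|\le\sin(\pi\sigma)/(m\sin(\pi/m))$. Indeed, when $\sigma m$ is an integer the maximum is attained by consecutive cosets of $\ker\theta$, and the general case follows by concavity of the sine. Taking $S=B\cup(B+z)$, we get
\[
2\beta\cos(\pi l)\le\frac{\sin(2\pi\alpha)}{7\sin(\pi/7)}.
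\]
Hence $\cos(\pi l)\le0.856+O(\sqrt\delta)$, which implies $l>0.17$.

Partition $\theta^{-1}([l,1-l])\supseteq B$ into progressions $y,y+z,y+2z,\dots$, each starting at a point with $\theta(y)\in[l,2l)$ and continuing until the value of $\theta$ would exceed $1-l$. There are at most $ln$ progressions, each has at most four terms, and $B$ contains no two consecutive terms of any of them. We consider three cases.

Suppose that $0.17<l<0.24$. Two elements of $B$ in one progression differ by $2z$ or $3z$, the latter only if $l\le1/5$. So their cosines have a sum of absolute value at most $\rho=2\cos2\pi l<1$. If $N_in$ progressions contain exactly $i$ elements of $B$, then $N_1+N_2\le l$ and $N_1+2N_2=\alpha$, whence
\[
\beta\le N_1+\rho N_2\le(2-\rho)l-(1-\rho)\alpha=g(l)+O(\sqrt\delta),
\]
where $g(l)=2l-\frac13+2(\frac13-l)\cos2\pi l$. On $[\frac16,\frac14]$ we have
\[
g''(l)=8\pi\Big(\sin2\pi l-\pi\big(\tfrac13-l\big)\cos2\pi l\Big)>0,
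\]
and $g(\frac16)=g(\frac14)=\frac16$. Thus the maximum of $g$ on $[0.17,0.24]$ is less than $1/6$, contradicting~\eqref{eq:beta}.

Suppose that $0.24\le l\le1/4$. Then the progressions have at most three terms, and $(1-4l+1/m)n$ of them have exactly three. As $m$ is odd, $1/m\le1-4l$. Hence $\alpha\le l+2(1-4l)\le0.32$, a contradiction.

Therefore $l>1/4$, and the progressions have at most two terms. It follows that $l\ge\alpha\ge1/3-\delta$, so $B'=B$. This proves the claim.

If $m\ge\delta^{-1/2}$, then $|B'\setminus A_\theta|\le(2\delta+2/m)n$ and we are done. If $m<\delta^{-1/2}$, then $B'\subseteq\theta^{-1}([1/3,2/3])$, and this set equals $A_\theta$ unless $3\mid m$. When $3\mid m$, the set $B'$ misses one of the two end cosets, since otherwise Lemma~\ref{lem:two} would give $|B'|\le n/3-n/(5m)<(1/3-2\delta)n$. So $B'$ lies in $A_\theta$ or in $A_{-\theta}$.
\end{proof}

Each element $x$ of a sum-free set forbids a matching of pairs $\{y,y+x\}$. The next lemma shows that $O(1/p)$ such matchings are almost as effective in $X$ as a single one is in $G$.

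\begin{lemma}\label{lem:matching}
There are absolute constants $K_0,K_1$ such that the following holds with $D=\lceil K_0/p\rceil$. Let $R\subseteq G$, and let $(M_x)_{x\in R}$ be matchings on $G$ with at least $N$ edges each, where $pN\ge K_1\Lambda$. Suppose that no pair lies in more than two of them and that, for each $t$, at most $120t$ of them have size at most $t$. Then, with probability at least $1-n^{-3}$, for every $D$-element set $S\subseteq R\cap X$ the graph $\bigcup_{x\in S}M_x$ has a matching of size at least $0.99pN$ inside $X$.
\end{lemma}

\begin{proof}
Fix a $D$-element set $S\subseteq R$. Let $\Gamma$ be the multigraph union of the matchings $M_x$ with $x\in S$, and let $\bar N\ge N$ be their average size. Keep those edges of $\Gamma[X]$ whose ends both have degree at most $1.001pD$ in $\Gamma[X]$.

Given that an edge lies in $X$, the degree of either end is at most $2$ plus a variable with mean at most $pD$ and variance at most $2pD$. By Chebyshev's inequality, each of the $D\bar N$ edges is kept with probability at least $0.999p^2$, if $K_0$ is large. By Vizing's theorem for multigraphs, the kept edges split into at most $1.001pD+2$ matchings. So $\Ex\,\nu(\Gamma[X])\ge0.995p\bar N$, and~\eqref{eq:MR} gives
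\[
\Pr\big(\nu(\Gamma[X])<0.99p\bar N\big)\le e^{-cp\bar N}=\prod_{x\in S}e^{-|M_x|/u},
\]
where $c>0$ is absolute and $u=D/(cp)$. By Harris's inequality, this bound remains valid conditional on $S\subseteq X$.

The assumption on the sizes gives $\sum_{x\in R}e^{-|M_x|/(2u)}\le240u$. Summing over $S$, we find that the probability of failure is at most
\[
\Big(\frac{ep}D\sum_{x\in R}e^{-|M_x|/u}\Big)^D\le\Big(\frac{ep}{D}\cdot240u\,e^{-N/(2u)}\Big)^D=\Big(\frac{240e}c\Big)^De^{-cpN/2}.
\]
This is at most $n^{-3}$ if $K_1$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $K$ be a large constant, and let $C$ be large in terms of $K$. We use $O(n^2)$ events, given by Chernoff's inequality and Lemmas~\ref{lem:transfer} and~\ref{lem:matching}, each of which fails with probability at most $n^{-3}$. We assume that they all hold, as does~\eqref{eq:sizes}.

Let $B$ be a largest sum-free subset of $X$, so that $|B|\ge(\mu(G)-o(1))pn$. Apply Lemma~\ref{lem:transfer} to the family consisting of $G$ and all sets $G\setminus A_\theta$, and then apply Lemma~\ref{lem:stability} to $B^*$. We obtain $\theta\ne0$ with
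\[
|B\setminus A_\theta|\le pn/500\qquad\text{and}\qquad|A_\theta|\ge(\mu(G)-1/500)n.
\]
Let $m$ be the order of $\theta$, let $h=n/m$, and write $|A_\theta|=ah$, so that $a$ is the integer nearest to $m/3$. If $n$ is even, then necessarily $m=2$. Since $|B|\ge|X\cap A_\theta|$, we also have $|X\cap A_\theta\setminus B|\le pn/500$.

\smallskip
\emph{Step 1: fewer than $D$ elements of $B$ satisfy $\|\theta(x)\|\le0.3$.} For each non-zero $x$ of this kind, at least $|A_\theta|-0.3n\ge n/40$ elements $y$ satisfy $y,y+x\in A_\theta$. These pairs contain a matching $M_x$ of size at least $n/120$. If $B$ had $D$ such elements $x$, then Lemma~\ref{lem:matching} would give $|X\cap A_\theta\setminus B|\ge0.99pn/120$, a contradiction.

\smallskip
\emph{Step 2: locating the boundary of $B$.} Let $l$ be the least integer such that at least $D$ elements of $B$ satisfy $0.3<\|\theta(x)\|\le l/m$. If there is no such integer with $l\le m/3$, then $|B\setminus A_\theta|<2D$ and $(i)$ holds. Otherwise $l\le a$, and we put
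\[
W=\{y:\|\theta(y)\|\ge l/m\}\supseteq A_\theta\qquad\text{and}\qquad N=(m-3l+1)h.
\]
Then $|B\setminus W|<2D$ and $|W\setminus A_\theta|=N-(a-l)h$. By Chernoff's inequality,
\[
|X\cap W\setminus A_\theta|\le p|W\setminus A_\theta|+0.01\max\{pN,K\Lambda\}.
\]
If $pN<K\Lambda$, this gives $(i)$. So assume that $pN\ge K\Lambda$, and hence that $2D\le0.1pN$.

Let $\|\theta(x)\|=j/m$ with $0.3m<j\le l$. Since $j+l>m/2$, the pairs $\{y,y+x\}\subseteq W$ form a matching $M_x$, of size $(m-2l+1-j)h\ge N$. At most $2t$ of these matchings have size at most $t$. So Lemma~\ref{lem:matching} gives $|X\cap W\setminus B|\ge0.99pN$, and therefore
\begin{equation}\label{eq:loss}
|B|\le|X\cap A_\theta|-(a-l)ph+0.12pN.
\end{equation}
If $l<a$, then $N\le(3(a-l)+2)h\le5(a-l)h$, and~\eqref{eq:loss} contradicts the maximality of $B$. Hence $l=a$, which means that $m=3a+1$ or $m=3a$. In the first case $N=2h$ and $|A_\theta|=n/3-h/3$, so~\eqref{eq:loss} and~\eqref{eq:sizes} give $(ii)$.

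\smallskip
\emph{Step 3: the case $m=3a$.} Now $n$ is odd and $N=h$. With $C_1,C_2$ as in Lemma~\ref{lem:two}, we have $W=A_\theta\cup C_2=A_{-\theta}\cup C_1$. If $B$ has fewer than $D$ elements in $C_2$ or in $C_1$, then $(i)$ holds for $\theta$ or for $-\theta$. Suppose not.

For $x$ in one of the two cosets, the pairs $\{y,x-y\}$ in the other form a matching of size $(h-1)/2$. Since $|X\cap C_i|=(1\pm0.01)ph$, Lemma~\ref{lem:matching} gives $|B\cap C_i|\le0.52ph$ for $i=1,2$. On the other hand, the maximality of $B$ gives
\[
|B\cap(C_1\cup C_2)|\ge|X\cap C_1|-2D\ge0.89ph,
\]
so $|B\cap C_i|\ge0.37ph$ for $i=1,2$. As $ph\ge K\Lambda$, we may apply Lemma~\ref{lem:transfer} in the subgroup $\theta^{-1}(\{0,\frac13,\frac23\})$, with $\V=\{C_1,C_2\}$ and $\eps=1/300$. It produces a sum-free set that meets both cosets and has at least $0.87h$ elements in their union. This contradicts Lemma~\ref{lem:two}.
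\end{proof}

\section{Abelian groups of type I}\label{sec:typeI}

In this section we prove Theorem~\ref{thm:main}. After two preparatory subsections, we bound the probability from above (the $0$-statement) and then from below (the $1$-statement).

\subsection{Link graphs}

Let $A$ be sum-free and let $x\notin A\cup\{0\}$. Let $\G_x$ be the graph on $A$ whose edges are the $e_x$ pairs defined in the Introduction, and put
\[
\G_S=\bigcup_{x\in S}\G_x,\qquad\kappa_x=p^2e_x,\qquad O_x=\{y\in A:2y=x\text{ or }y=2x\}.
\]
For $Y\subseteq A$, the set $Y\cup\{x\}$ is sum-free if and only if $Y$ is independent in $\G_x$ and disjoint from $O_x$. Each $\G_x$ has maximum degree at most $3$, and each pair is an edge of at most three of these graphs.

Say that distinct $x$ and $x'$ \emph{clash} if $\G_x$ and $\G_{x'}$ share more than $p^{-3/2}$ edges. Then $x$ clashes with at most $2\kappa_x/\sqrt p$ elements. If $x$ and $x'$ do not clash, then
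\begin{equation}\label{eq:overlap}
p^2e(\G_x\cup\G_{x'})\ge\kappa_x+\kappa_{x'}-\sqrt p\qquad\text{and}\qquad\sum_{f\cap f'\ne\emptyset}p^{|f\cup f'|}\le6p\kappa_x+\sqrt p,
\end{equation}
where the sum is over edges $f$ of $\G_x$ and $f'$ of $\G_{x'}$.

Part $(b)$ of the next lemma is from~\cite{BCMS}.

\begin{lemma}\label{lem:edges}
Let $A=A_\theta$, where $\theta$ has order $m=3k+2$, and let $h=n/m$.
\begin{itemize}
\item[$(a)$] If $n$ is odd and $\|\theta(x)\|=(k+1-d)/m$ with $d\ge1$, then $(3dh-1)/2\le e_x\le3dh/2$ and $|O_x|\le2$.
\item[$(b)$] If $m=2$ and $r_1=|\{y\in A:2y=0\}|$, then
\[
e_x=\begin{cases}3h/2-r_1-|O_x|/2&\text{if }2x\ne0,\\ h-r_1/2-|O_x|/2&\text{if }2x=0.\end{cases}
\]
\end{itemize}
In both cases $e_x\ge h/2$.
\end{lemma}

\begin{proof}
In $(a)$, exactly $dh$ ordered pairs in $A$ have difference $x$, and they give distinct edges. Exactly $dh$ ordered pairs have sum $x$, and at most one of these has equal entries. No edge is of both kinds, since $y+z=y-z$ forces $z=0$.

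In $(b)$, differences give $h$ edges if $2x\ne0$ and $h/2$ edges otherwise. Sums give $(h-|O_x|)/2$ edges. An edge $\{y,z\}$ with $y+z=x$ is of both kinds precisely when $2y=0$ or $2z=0$. There are $r_1$ such edges if $2x\ne0$, and $r_1/2$ otherwise.
\end{proof}

In case $(a)$, if $p^2h\to\infty$ then the $2h$ elements with $d=1$ dominate, and so
\begin{equation}\label{eq:lambda}
\lambda_A=\big(2+o(1)+O(p^2)\big)\,ph\,\psi(3p^2h/2).
\end{equation}

Call $x$ \emph{regular} if $\kappa_x\le10\log(1/p)$ and $|O_x|\le p^{-0.9}$. Let $\lambda'_A\le\lambda_A$ be the contribution of the regular elements to $\lambda_A$.

\begin{lemma}\label{lem:lambda}
Let $G$ be of type I$(q)$, let $h=n/q$ and let $A\in\SF(G)$.
\begin{itemize}
\item[$(a)$] If $1/n\ll p\ll1$ and $p^2h\le\max\{1,0.3\log h\}$, then $\lambda'_A\to\infty$.
\item[$(b)$] If $h\ge\sqrt n$ and $0.3\log h\le p^2h\le100\log n$, then $\lambda_A-\lambda'_A\to0$.
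\item[$(c)$] Under the assumptions of $(b)$, if $\lambda_A=O(1)$, then $\lambda_{A'}\le h^{0.15}$ for all $A'\in\SF(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $q=2$ we shall use the bound $\sum_x|O_x|\le h$.

$(a)$ Let $E=\max\{h,p^{-2}\}$. By Lemma~\ref{lem:edges}, there are $\Omega(\min\{n,E\})$ elements with $e_x\le3E/2$ and $|O_x|\le2$, and these are regular. If $p^2h\le1$, they contribute $\Omega(\min\{pn,1/p\})$. Otherwise $h\to\infty$, and they contribute $\Omega(ph\cdot h^{-0.45})=\Omega(h^{0.05})$.

$(b)$ Here $p=h^{-1/2+o(1)}$. The elements with $\kappa_x>10\log(1/p)$ contribute at most $np^{10}=o(1)$. Elements with $|O_x|>p^{-0.9}$ exist only if $q=2$, and there are at most $hp^{0.9}$ of them. Since $e_x\ge h/2$, they contribute at most $hp^{1.9}\psi(0.15\log h)=o(1)$.

$(c)$ For odd $n$ this follows from~\eqref{eq:lambda}. Let $q=2$ and let $r=|\{x\in G:2x=0\}|$. For every member of $\SF(G)$ we have $r_1\in\{0,r/2\}$ and $|O_x|\le r$, and $O_x$ is non-empty for at most $n/r$ values of $x$.

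If $r\le h/\log^2h$, then $p^2r=o(1)$, and Lemma~\ref{lem:edges} gives $\lambda_{A'}\le3\lambda_A+o(1)$. If $r=n$, then $\lambda_{A'}=\lambda_A$ by symmetry. Otherwise $h/\log^2h<r\le h$. Then $\lambda_A\ge p(r/2-1)e^{-p^2h}$, which forces $p^2h\ge(1/2-o(1))\log h$. With respect to $A'$, all but $h^{o(1)}$ elements satisfy $e_x\ge3h/4$. Hence $\lambda_{A'}\le h^{1/2-3/8+o(1)}$.
\end{proof}

\subsection{The best extremal set}

Let $w=1/|\SF(G)|\ge1/n$ and $L=(pn)^{2/5}$. For $A\in\SF(G)$, define the events
\begin{align*}
\W_A&=\big\{|A\cap X|\ge|A'\cap X|\text{ for all }A'\in\SF(G)\big\},\\
\W_A^+&=\big\{|A\cap X|>|A'\cap X|+L\text{ for all }A'\in\SF(G)\setminus\{A\}\big\}.
\end{align*}
Both are $A$-increasing. We also regard them as families of subsets of $G$.

\begin{lemma}\label{lem:winner}
If $G$ is of type I$(q)$ and $n^{-0.7}\le p\le1/2$, then both $\W_A$ and $\W_A^+$ have probability $(1+o(1))w$.
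\end{lemma}

\begin{proof}
These events depend only on the sizes of the intersections of $X$ with the cosets of $qG$. The automorphisms of the vector space $G/qG$ act transitively on $\SF(G)$, so the two probabilities do not depend on $A$. Hence $\Pr(\W_A^+)\le w\le\Pr(\W_A)$.

Form $X^+$ from $X$ by adding each element of $A$ independently with probability $\sigma=400L/n$. By Lemma~\ref{lem:far} and Chernoff's inequality, with probability at least $1-n^{-3}$ more than $L$ new elements fall in each set $A\setminus A'$. Therefore $\Pr(\W_A)\le\Pr(X^+\in\W_A^+)+n^{-3}$.

If $|Y\cap A|=j$, then
\[
\frac{\Pr(X^+=Y)}{\Pr(X=Y)}=\Big(1+\frac{\sigma(1-p)}p\Big)^j(1-\sigma)^{|A|-j}\le\exp\Big(\frac\sigma p\big(j-p|A|\big)\Big).
\]
With probability at least $1-n^{-3}$ we have $|X^+\cap A|-p|A|\le\sigma n+4\sqrt{pn\log n}$, and for such outcomes the ratio is at most $1+o(1)$. Thus $\Pr(\W_A)\le(1+o(1))\Pr(\W_A^+)+2n^{-3}$.
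\end{proof}

\subsection{The $0$-statement}

The upper bound holds for every group of type I.

\begin{prop}\label{prop:zero}
If $G$ is of type I and $\log n/n\ll p\ll1$, then
\[
\Pr\big(X\text{ is sum-free good}\big)\le w\sum_{A\in\SF(G)}e^{-\lambda'_A}+o(1).
\]
\end{prop}

\begin{proof}
If $p\le n^{-0.7}$, then the expected number of Schur triples in $X$ is $o(1)$. The probability that $X$ lies in a member of $\SF(G)$ is at most $n(1-p)^{n/2}=o(1)$. So with high probability $X$ is not sum-free good, and we may assume that $p\ge n^{-0.7}$.

Fix a large constant $K$ and a set $A\in\SF(G)$. Choose a set $R$ of regular elements such that
\[
\lambda:=p\sum_{x\in R}\psi(\kappa_x)=\min\{\lambda'_A,K\}+O(p).
\]
Let $J_x$ be the indicator of the event that $X\cap O_x=\emptyset$ and $\G_x[X]$ has at most one edge, and let $Z=\sum_{x\in R\cap X}J_x$. Note that $-Z$ is $A$-increasing.

If $Z>0$, then we can add an element to $A\cap X$, delete at most one element, and obtain a sum-free set. If moreover $\W_A$ holds and $X$ is sum-free good, then this set equals $A'\cap X$ for some $A'\ne A$, and so $|X\cap A\setminus A'|\le1$. By Lemma~\ref{lem:far}, with high probability this inequality holds for no pair of distinct members of $\SF(G)$. In view of Lemma~\ref{lem:winner}, and since $K$ is arbitrary, it suffices to prove that
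\begin{equation}\label{eq:goal}
\Pr(Z=0\mid\W_A)\le e^{-\lambda}+o(1).
\end{equation}

\begin{cl}\label{cl:first}
$\Ex[Z\mid\W_A]\ge\lambda-o(1)$.
\end{cl}

\begin{proof}
Fix $x\in R$, and let $f$ be either the empty set or an edge of $\G_x$ disjoint from $O_x$. Put $P=f\cup\{x\}$, and let $Q$ consist of $P$, $O_x$ and the neighbours of $f$ in $\G_x$. Let $\mathcal E_f$ be the event that $X\cap Q=P$ and that $Y=X\setminus Q$ spans no edge of $\G_x$. The events $\mathcal E_f$ are disjoint, and each implies that $x\in X$ and $J_x=1$. Since $p|Q|=o(1)$, we have $\Pr(X\cap Q=P)=(1-o(1))p^{1+|f|}$.

Let $Y'$ be obtained from $Y$ by deleting all non-isolated vertices of $\G_x[Y]$. The deleted set can be partitioned into vertex sets of stars with one, two or three edges. Put $u=p/(1-p)$. Summing over the possible deleted sets, we see that for every $I$,
\begin{equation}\label{eq:delete}
\Pr(Y'=I)\le\Pr(Y=I)\exp\big(e_xu^2+O(e_xu^3)\big)=(1+o(1))\,e^{\kappa_x}\,\Pr(Y=I).
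\end{equation}

The sets $X$ and $Y'\cup P$ differ in at most $|X\cap O_x|+6\nu(\G_x[X])+7$ elements. We have $\Pr(|X\cap O_x|\ge j)\le1/j!$ and $\Pr(\nu(\G_x[X])\ge j)\le\kappa_x^j/j!$, while $\kappa_x\le7\log n$ and $L\ge n^{0.12}$. So with probability at least $1-n^{-3}$ the two sets differ in at most $L$ elements. Consequently
\[
\Pr(Y'\cup P\in\W_A)\ge\Pr(\W_A^+)-n^{-3}=(1-o(1))\Pr(\W_A).
\]
Now sum~\eqref{eq:delete} over the sets $I\subseteq G\setminus Q$ that span no edge of $\G_x$ and satisfy $I\cup P\in\W_A$. As $Y$ is independent of $X\cap Q$, we get
\[
\Pr(\mathcal E_f\mid\W_A)\ge(1-o(1))p^{1+|f|}e^{-\kappa_x}.
\]
At least $e_x-3|O_x|$ edges avoid $O_x$, so summing over $f$ gives $(1-o(1))p\psi(\kappa_x)$. It remains to sum over $x$.
\end{proof}

\begin{cl}\label{cl:second}
$\Ex Z=\lambda+o(1)$ and $\Pr(Z=0)=e^{-\lambda}+o(1)$.
\end{cl}

\begin{proof}
Let $J=\sum_{x\in R}J_x$. This variable depends only on $X\cap A$, and given $X\cap A$ the variable $Z$ is binomial with parameters $J$ and $p$. Applying~\eqref{eq:janson} with $U$ empty or an edge gives $\Ex J_x\le(1+o(1))\psi(\kappa_x)$. By Harris's inequality, $\Ex Z\ge\Ex[Z\mid\W_A]$. With Claim~\ref{cl:first}, this shows that $\Ex Z=p\,\Ex J=\lambda+o(1)$.

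If $x$ and $x'$ do not clash, apply~\eqref{eq:janson} to $\G_x\cup\G_{x'}$ with $U=f\cup f'$, where $f$ and $f'$ are empty or are edges of the respective graphs. By~\eqref{eq:overlap}, we get $\Ex J_xJ_{x'}\le(1+o(1))\psi(\kappa_x)\psi(\kappa_{x'})$. Hence
\[
\Ex(pJ)^2\le(1+o(1))\lambda^2+p^2\sum_{x\in R}\big(1+2\kappa_x/\sqrt p\big)\Ex J_x=\lambda^2+o(1).
\]
So $pJ-\lambda\to0$ in probability, and $\Pr(Z=0)=\Ex(1-p)^J=e^{-\lambda}+o(1)$.
\end{proof}

The variable $Z+\mathbf 1_{Z=0}=\max\{Z,1\}$ is a non-decreasing function of $Z$. Harris's inequality therefore gives
\[
\Ex[Z\mid\W_A]+\Pr(Z=0\mid\W_A)\le\Ex Z+\Pr(Z=0),
\]
and~\eqref{eq:goal} follows from the two claims.
\end{proof}

\subsection{The $1$-statement}

Call a non-empty set $S\subseteq X\setminus(A\cup\{0\})$ \emph{bad} for $A$ if $\tau(\G_S[X])\le|S|$. If $B\subseteq X$ is sum-free and $|B|\ge|A\cap X|$, then $S=B\setminus A$ is empty or bad, because $A\cap X\setminus B$ covers $\G_S[X]$.

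\begin{prop}\label{prop:bad}
Let $C$ be a constant. Let $A=A_\theta$, where $\theta$ has order $m\equiv2\pmod3$, and suppose that $n$ is odd or $m=2$. Assume that $h=n/m\ge\sqrt n$.
\begin{itemize}
\item[$(a)$] If $p^2h\ge100\log n$, then with probability at least $1-n^{-2}$ there is no bad set of size at most $C\Lambda$.
\item[$(b)$] If $\frac14\log h\le p^2h\le100\log n$ and $\lambda_A\le h^{0.15}$, then with probability at least $1-n^{-2}$ there is no bad set of size between $h^{1/5}$ and $C\Lambda$.
\item[$(c)$] If $\frac14\log h\le p^2h\le100\log n$, then with probability at least $e^{-\lambda_A}-o(1)$ there is no bad set of size at most $h^{1/5}$.
\end{itemize}
\end{prop}

\begin{proof}
Delete edges from each $\G_x$ until at most $12h$ remain. Bad sets stay bad, so we may work with the smaller graphs, and we keep the notation $\G_x$ and $\kappa_x$ for them. Let $K$ be a constant that is large in terms of $C$. A bad set $S'$ has a subset $S$ of size $s=\lceil|S'|/K\rceil$, and this subset satisfies $\nu(\G_S[X])\le Ks$.

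\smallskip
$(a)$ Define $p_1\le p$ by $p_1^2h=100\log n$. Then $\Lambda\le2/p_1$, so we need only consider sizes $s$ with $3p_1s\le0.1$. For each $s$-element set $S$, the graph $\G_S$ has maximum degree at most $3s$ and between $sh/6$ and $12sh$ edges. By monotonicity and~\eqref{eq:nu} at density $p_1$,
\[
\Pr\big(\nu(\G_S[X])\le Ks\big)\le\exp\big(-0.9\cdot\tfrac{100}6s\log n+O(s)\big)\big(O(\log n)\big)^{Ks}\le n^{-14s}.
\]
A union bound over $S$ proves $(a)$.

\smallskip
For $(b)$ and $(c)$, note that $p=h^{-1/2+o(1)}$. Put $M=12p^2h=\Theta(\log h)$ and $\lambda^0=p\sum_xe^{-\kappa_x}$. We have $M/24\le\kappa_x\le M$ for all $x$, and $n\psi(M)=o(1)$. Hence
\begin{equation}\label{eq:trunc}
\frac{M\lambda^0}{24}\le p\sum_x\psi(\kappa_x)\le\lambda_A+o(1).
\end{equation}
Let $E(s,j)$ be the expected number of $s$-element sets $S\subseteq X\setminus(A\cup\{0\})$ with $\nu(\G_S[X])\le j$.

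\begin{cl}\label{cl:count}
If $s\le j\le sM$, then
\[
E(s,j)\le\Big(\frac{esM}j\Big)^j\exp\big(3ps^2M+6p^2sj\big)\frac{(e\lambda^0+3psM)^s}{s!}.
\]
\end{cl}

\begin{proof}
The event $S\subseteq X$ is independent of $X\cap A$. By~\eqref{eq:nu}, it suffices to show that $\sum_Sp^se^{-p^2e(\G_S)}\le(e\lambda^0+3psM)^s/s!$. Choose the elements of $S$ one at a time, and give each new element $x$ the weight $p\,e^{-p^2t}$, where $t$ is the number of edges of $\G_x$ that have not appeared earlier. At most $sM/p^2$ edges have appeared earlier, and each lies in at most three graphs. So at most $3sM$ elements $x$ have more than $p^{-2}$ old edges, and each of these has weight at most $p$. Every other $x$ has weight at most $p\,e^{1-\kappa_x}$. The total weight at each step is thus at most $e\lambda^0+3psM$.
\end{proof}

$(b)$ Since $\Lambda\le2/p$, we need only consider $h^{1/5}/K\le s\le3C/(Kp)$. As $K$ is large, $3psM\le0.01\log h$. Claim~\ref{cl:count} and~\eqref{eq:trunc} give
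\[
E(s,Ks)^{1/s}\le h^{0.01+o(1)}\big(\lambda^0/s+p\big)\le h^{-0.04+o(1)}\le1/2.
\]
Summing over $s$ proves $(b)$.

\smallskip
$(c)$ We may assume that $\lambda_A=O(1)$, so that $M\lambda^0=O(1)$. Let $s_0=\lceil\log\log n\rceil$. For $s\le h^{1/5}$, Claim~\ref{cl:count} gives $E(s,s)\le(O(1)/s)^s$. So with high probability there is no bad set of size between $s_0$ and $h^{1/5}$.

Next consider singletons. If $\tau(\G_x[X])\le1$, then $\nu(\G_x[X])\le1$, which has probability at most $(1+o(1))\psi(\kappa_x)$ by~\eqref{eq:nu}. The events that $\{x\}$ is not bad are $A$-increasing. By Harris's inequality and~\eqref{eq:trunc}, they all hold with probability at least
\[
\prod_x\big(1-(1+o(1))p\psi(\kappa_x)\big)\ge e^{-\lambda_A}-o(1).
\]

Finally, suppose that $S$ is bad, that $|S|\le s_0$, and that $S$ contains no bad singleton. A cover of $\G_S[X]$ of size at most $|S|$ contains at least two non-isolated vertices of $\G_x[X]$ for each $x\in S$. So there are distinct $x,x'\in X$ such that $\G_x[X]$ and $\G_{x'}[X]$ have intersecting edges $f$ and $f'$, and $\nu((\G_x\cup\G_{x'})[X])\le s_0$. We show that the expected number of such pairs $x,x'$ is $o(1)$.

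By~\eqref{eq:nu}, we have $\Pr(\nu(\G_x[X])\le s_0)\le n^{o(1)}e^{-\kappa_x}$. So the pairs that clash contribute at most
\[
n^{o(1)}\lambda^0\cdot p\cdot2M/\sqrt p=o(1).
\]
For a pair that does not clash, apply~\eqref{eq:janson} to $\G_x\cup\G_{x'}$, where $U$ consists of $f\cup f'$ and the vertices of a maximal matching inside $X\setminus(f\cup f')$. By~\eqref{eq:overlap}, these pairs contribute at most
\[
(1+o(1))(\lambda^0)^2\big(6pM+\sqrt p\big)(1+2M)^{s_0}=o(1).
\]
This proves $(c)$.
\end{proof}

We can now rule out the characters whose order is not $q$.

\begin{lemma}\label{lem:rivals}
Let $G$ be of type I$(q)$ and satisfy~\eqref{eq:range}, let $h=n/q$, and let $p^2h\ge0.3\log h$. With high probability, every largest sum-free subset $B$ of $X$ satisfies $|B\setminus A|\le C\Lambda$ for some $A\in\SF(G)$, where $C$ is the constant of Theorem~\ref{thm:structure}.
\end{lemma}

\begin{proof}
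For $G\cong\ZZ_q^r$ this is Theorem~\ref{thm:structure}, since every non-zero character has order $q$. So let $q^7\log n=o(n)$. Then $pn\ge\sqrt{0.3nq\log h}\gg q^4\log n$, and hence
\[
\sqrt{pn\log n}=o(pn/q^2)\qquad\text{and}\qquad\Lambda=o(ph).
\]
By~\eqref{eq:sizes} we have $|B|\ge pn/3+ph/3-4\sqrt{pn\log n}$. This excludes case $(ii)$ of Theorem~\ref{thm:structure}. In case $(i)$ it gives $|A_\theta|\ge\mu(G)n-o(h)$, so the order $m$ of $\theta$ satisfies $m\equiv2\pmod3$ and $q\le m\le1.01q$.

Suppose that $m>q$. Then $q>100$, so $n$ is odd, and $h'=n/m$ satisfies $p^2h'\ge0.29\log h'$. If $p^2h'\le100\log n$, then $\lambda_{A_\theta}\le(h')^{0.15}$ by~\eqref{eq:lambda}. So Proposition~\ref{prop:bad}$(a)$ or $(b)$ applies to $A_\theta$. By a union bound over $\theta$, we may assume that $|B\setminus A_\theta|\le h^{1/5}\le\sqrt{pn}$. Then $|B|\le p|A_\theta|+5\sqrt{pn\log n}$. But
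\[
\mu(G)n-|A_\theta|=\frac{(m-q)n}{3qm}\ge\frac n{2q^2},
\]
which contradicts the lower bound on $|B|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=n/q$, so that $h\ge\sqrt n$. If $p^2h\le0.3\log h$, then both sides are $o(1)$, by Lemma~\ref{lem:lambda}$(a)$ and Proposition~\ref{prop:zero}.

If $p^2h\ge100\log n$, then $\lambda_A\le n\psi(50\log n)=o(1)$ for every $A\in\SF(G)$. By Lemma~\ref{lem:rivals}, Proposition~\ref{prop:bad}$(a)$ and a union bound over $\SF(G)$, with high probability $X$ is sum-free good.

Now let $0.3\log h\le p^2h\le100\log n$. The upper bound follows from Proposition~\ref{prop:zero} and Lemma~\ref{lem:lambda}$(b)$. The lower bound is trivial if $\min_A\lambda_A\to\infty$. So, by Lemma~\ref{lem:lambda}$(c)$, we may assume that $\lambda_A\le h^{0.15}$ for all $A\in\SF(G)$. Lemma~\ref{lem:rivals} and Proposition~\ref{prop:bad}$(b)$ then show that, with high probability, every largest sum-free $B\subseteq X$ satisfies
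\[
|B\setminus A'|\le h^{1/5}\le L\qquad\text{for some }A'\in\SF(G).
\]

Assume that this holds. Let $\mathcal N_A$ be the event that no set of size at most $h^{1/5}$ is bad for $A$. If $\W_A^+$ holds, then $A'=A$, because $|A\cap X|\le|B|\le|A'\cap X|+L$. If $\mathcal N_A$ holds too, then $B\subseteq A$, and so $B=A\cap X$.

The events $\W_A^+$ are disjoint, and both $\W_A^+$ and $\mathcal N_A$ are $A$-increasing. Harris's inequality, Lemma~\ref{lem:winner} and Proposition~\ref{prop:bad}$(c)$ now give
\[
\Pr\big(X\text{ is sum-free good}\big)\ge\sum_A\Pr(\W_A^+)\Pr(\mathcal N_A)-o(1)\ge w\sum_Ae^{-\lambda_A}-o(1).\qedhere
\]
\end{proof}

\begin{remark}
The exponent $7$ was needed only for the case $q<m\le1.01q$ of Lemma~\ref{lem:rivals}, in which $m$ must be prime. If $n$ has no prime divisor congruent to $2$ modulo $3$ in this interval, then the proof needs only $q^3\log n=o(n)$.
\end{remark}

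\section{Lower bounds for other Abelian groups}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:prime}]
Here $h=1$, so Lemma~\ref{lem:lambda}$(a)$ gives $\lambda'_A\to\infty$ for every $A\in\SF(G)$. The result follows from Proposition~\ref{prop:zero}.
\end{proof}

In the next proof, a large family of slightly smaller sum-free sets beats $\SF(G)$ through random fluctuations alone.

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
By a consequence of the Maynard--Tao theorem~\cite[Corollary 3]{BFT}, there is a constant $b$ such that infinitely many pairs of primes $q<q'\le q+b$ satisfy $q\equiv q'\equiv2\pmod3$. Let $\eta>0$ be small in terms of $b$ and $K$, and let
\[
G=\ZZ_q\times\ZZ_{q'}^6\times\ZZ_{7^a},\qquad\text{where }\ \tfrac\eta7\log q<7^a\le\eta\log q.
\]
This group is of type I$(q)$, and $q^7\log n=O(n)$. For $p=Kp_c$, with high probability the size $M$ of $X$ satisfies
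\[
q^4\le M\le2K\sqrt\eta\,q^4\log q.
\]

Condition on such a value of $M$, and let $X$ consist of the first $M$ distinct values of a sequence $\xi_1,\xi_2,\dots$ of independent uniform elements of $G$. Put $N_\theta=|\{i\le M:\xi_i\in A_\theta\}|$. The expected number of repetitions among $\xi_1,\dots,\xi_M$ is at most $M^2/n=o(\sqrt M)$. So with high probability $\big||A_\theta\cap X|-N_\theta\big|\le\sqrt M$ for all $\theta$.

If $A_\theta$ has density $\alpha=1/3+o(1)$ and $t>0$ is fixed, then the normal approximation to the binomial tail~\cite[Chapter VII]{Feller} gives
\[
\Pr\big(N_\theta\ge\alpha M+t\sqrt{M\log q}\big)=q^{-9t^2/4+o(1)}.
\]
There are fewer than $q$ characters of order $q$. So with high probability they all satisfy $N_\theta\le\mu(G)M+\sqrt{M\log q}$.

There are at least $q^5$ characters of order $q'$ no two of which are proportional, and their variables $N_\theta$ are pairwise independent. Let $\alpha'=\frac13+\frac1{3q'}$. Since $9(1.4)^2/4<5$, Chebyshev's inequality shows that with high probability one of them satisfies $N_\theta\ge\alpha'M+1.4\sqrt{M\log q}$. Finally, as $\eta$ is small,
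\[
(\mu(G)-\alpha')M\le\frac{bM}{3q^2}\le0.1\sqrt{M\log q}.
\]
The sum-free set $A_\theta\cap X$ is therefore larger than $A\cap X$ for every $A\in\SF(G)$.
\end{proof}

\section{Groups of odd order and the group $\ZZ_{2h}$}\label{sec:explicit}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
We evaluate the formula of Theorem~\ref{thm:main}. If $p^2h\le0.3\log h$, then $\lambda_A\to\infty$ by Lemma~\ref{lem:lambda}$(a)$. If $p^2h\ge100\log n$, then $\lambda_A\to0$. In the remaining range, put
\[
\phi(p)=ph\,\psi(3p^2h/2).
\]
If $n$ is odd, then $\lambda_A=(2+o(1))\phi(p)$ for every $A\in\SF(G)$, by~\eqref{eq:lambda}. If $G=\ZZ_{2h}$, then Lemma~\ref{lem:edges}$(b)$ gives $e_x=3h/2-O(1)$ for every even $x\notin\{0,h\}$, so $\lambda_A=(1+o(1))\phi(p)+o(1)$.

When $c_n\to c$, we have
\[
\phi(p)=(1+o(1))\sqrt{\frac{h\log h}3}\cdot\frac{\log h}2\cdot\frac{e^{-c/2}}{\sqrt h\,(\log h)^{3/2}}\to\frac{e^{-c/2}}{2\sqrt3}.
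\]
Since $\phi$ is decreasing in this range, it tends to infinity when $c_n\to-\infty$ and to zero when $c_n\to\infty$. The theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H.~Spencer, \emph{The probabilistic method}, third ed., Wiley, 2008.

\bibitem{BSS} L.~Babai, M.~Simonovits and J.~Spencer, \emph{Extremal subgraphs of random graphs}, J. Graph Theory 14 (1990), 599--622.

\bibitem{BMS} J.~Balogh, R.~Morris and W.~Samotij, \emph{Random sum-free subsets of Abelian groups}, Israel J. Math. 199 (2014), 651--685.

\bibitem{BMS2} J.~Balogh, R.~Morris and W.~Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. 28 (2015), 669--709.

\bibitem{BFT} W.~D.~Banks, T.~Freiberg and C.~L.~Turnage-Butterbaugh, \emph{Consecutive primes in tuples}, Acta Arith. 167 (2015), 261--266.

\bibitem{BCMS} N.~Bushaw, M.~Collares Neto, R.~Morris and P.~Smith, \emph{The sharp threshold for maximum-size sum-free subsets in even-order abelian groups}, Combin. Probab. Comput. 24 (2015), 609--640.

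\bibitem{CG} D.~Conlon and W.~T.~Gowers, \emph{Combinatorial theorems in sparse random sets}, Ann. of Math. 184 (2016), 367--454.

\bibitem{DK1} B.~DeMarco and J.~Kahn, \emph{Mantel's theorem for random graphs}, Random Structures Algorithms 47 (2015), 59--72.

\bibitem{DK2} B.~DeMarco and J.~Kahn, \emph{Tur\'an's theorem for random graphs}, arXiv:1501.01340.

\bibitem{DL} J.-M.~Deshouillers and V.~F.~Lev, \emph{Refined bound for sum-free sets in groups of prime order}, arXiv:0705.4536.

\bibitem{DY} P.~H.~Diananda and H.~P.~Yap, \emph{Maximal sum-free sets of elements of finite groups}, Proc. Japan Acad. 45 (1969), 1--5.

\bibitem{Feller} W.~Feller, \emph{An introduction to probability theory and its applications}, Vol.~I, third ed., Wiley, 1968.

\bibitem{Green} B.~Green, \emph{A Szemer\'edi-type regularity lemma in abelian groups, with applications}, Geom. Funct. Anal. 15 (2005), 340--376.

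\bibitem{GR} B.~Green and I.~Z.~Ruzsa, \emph{Sum-free sets in abelian groups}, Israel J. Math. 147 (2005), 157--188.

\bibitem{HS} I.~Hoshen and W.~Samotij, \emph{Simonovits's theorem in random graphs}, arXiv:2308.13455.

\bibitem{HSZ} I.~Hoshen, W.~Samotij and M.~Zhukovskii, \emph{Stability of large cuts in random graphs}, arXiv:2402.14620.

\bibitem{MR} C.~McDiarmid and B.~Reed, \emph{Concentration for self-bounding functions and an inequality of Talagrand}, Random Structures Algorithms 29 (2006), 549--557.

\bibitem{Sam} W.~Samotij, \emph{Stability results for random discrete structures}, Random Structures Algorithms 44 (2014), 269--289.

\bibitem{ST} D.~Saxton and A.~Thomason, \emph{Hypergraph containers}, Invent. Math. 201 (2015), 925--992.

\bibitem{Sch} M.~Schacht, \emph{Extremal results for random discrete structures}, Ann. of Math. 184 (2016), 333--365.

\end{thebibliography}

\end{document}
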